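\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{thmm}{Theorem}
\renewcommand{\thethmm}{\Alph{thmm}}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{conv}[thm]{Convention}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{thm}
\def\ann{\operatorname{Ann}}
\def\C{\mathcal{C}}
\def\db{\mathsf{D^b}}
\def\dm{\mathsf{D}^-}
\def\ge{\geqslant}
\def\h{\mathsf{H}}
\def\Hom{\operatorname{Hom}}
\def\k{\mathrm{K}}
\def\km{\mathsf{K}^-}
\def\le{\leqslant}
\def\ltensor{\otimes^{\mathbf{L}}}
\def\N{\mathcal{N}}
\def\p{\mathfrak{p}}
\def\proj{\operatorname{\mathsf{proj}}}
\def\q{\mathfrak{q}}
\def\spec{\operatorname{Spec}}
\def\supp{\operatorname{Supp}}
\def\tthick{\operatorname{\mathsf{thick}}^\otimes}
\def\V{\operatorname{V}}
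\def\X{\mathcal{X}}
\def\xx{\boldsymbol{x}}

\begin{document}
\title[Thick tensor ideals generated by bounded complexes]{Thick tensor ideals generated by bounded complexes: a proof by d\'evissage}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Let $R$ be a commutative noetherian ring, and let $\dm(R)$ be the right bounded derived category of finitely generated $R$-modules.
Matsui and Takahashi proved that the thick tensor ideals of $\dm(R)$ generated by bounded complexes are classified by the specialization-closed subsets of $\spec R$, and that they are all generated by perfect complexes.
We give a short, self-contained proof of this theorem.
Its core is one noetherian induction and one short exact sequence of complexes.
It uses no nilpotence argument, no unbounded derived category, and no earlier classification theorem.
\end{abstract}
\maketitle
\tableofcontents

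\section*{Introduction}

A basic problem in tensor triangular geometry \cite{B} is to decide from supports whether one object can be built out of others.
The model answer is the theorem of Hopkins \cite{H} and Neeman \cite{N} on perfect complexes over a commutative noetherian ring, which Thomason \cite{T} extended to schemes.
These authors derived their classifications from smash nilpotence theorems.

Fix a commutative noetherian ring $R$.
The right bounded derived category $\dm(R)$ of finitely generated $R$-modules is a tensor triangulated category under $\ltensor_R$.
Its thick tensor ideals were studied by Matsui and Takahashi \cite{MT}, and more recently by Sanders and Zhang \cite{SZ} and by Zhu \cite{Z}.
In general they are far from being determined by their supports, but those generated by bounded complexes are.
This is the main classification theorem of \cite{MT}, stated there as Theorem A, and our purpose is to give a simpler proof of it.
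For a subset $W$ of $\spec R$, write $\langle W\rangle$ for the thick tensor ideal generated by the modules $R/\p$ with $\p\in W$.

\begin{thmm}[Matsui--Takahashi; Proposition \ref{cpt} and Theorem \ref{main} below]\label{A}
\mbox{}
\begin{enumerate}[\rm(1)]
\item
An object of $\dm(R)$ is compact if and only if it is perfect, and cocompact if and only if it is bounded.
\item
The map $\X\mapsto\supp\X$ is a bijection from the cocompactly generated thick tensor ideals of $\dm(R)$ to the specialization-closed subsets of $\spec R$, with inverse $W\mapsto\langle W\rangle$.
\item
A thick tensor ideal of $\dm(R)$ is cocompactly generated if and only if it is compactly generated.
\end{enumerate}
\end{thmm}

The difficulty of the theorem lies in the following statement.
\begin{center}
($*$)\quad If $\X$ is a thick tensor ideal of $\dm(R)$ and $\p\in\supp\X$, then $R/\p\in\X$.
\end{center}
We know of two earlier proofs of ($*$).
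Matsui and Takahashi first generalize the smash nilpotence theorem, by an induction on dimension that alternates between reduced and nonreduced local rings \cite[Theorem 2.7]{MT}.
They apply it to the fiber of a morphism $R\to\Hom_R(Y',Y)$, where $Y'$ is a perfect truncation of an object $Y\in\X$, and then pass to Koszul complexes \cite[Proposition 2.9]{MT}.
Their proof of Theorem \ref{A} also invokes \cite[Theorem 18]{OS} for (1) and the Hopkins--Neeman theorem for (3).
Sanders \cite{S} has recently proved a result on pseudo-coherent complexes over quasi-compact quasi-separated schemes which yields ($*$) in the affine noetherian case.
He splits a free summand off a minimal resolution modulo an ideal, and deduces that a certain morphism is tensor nilpotent on a Koszul complex \cite[Lemma 3.7]{S}.
He globalizes this by finite localization in the unbounded derived category, and concludes with the classification theorems of Thomason and Balmer.
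His setting is more general than ours.

Our proof of ($*$) works directly with complexes.
Let $A=R/\p$, with fraction field $k$.
By noetherian induction, $\X$ contains all finitely generated torsion $A$-modules.
By Nakayama's lemma, $\X$ contains a complex $Z$ of finitely generated $A$-modules having a cocycle $z$ and a chain map $g\colon Z\to k$ with $g(z)=1$.
The subcomplex $g^{-1}(A)$ differs from $Z$ by a single torsion module, so it lies in $\X$, and it has $A$ as a direct summand.

The induction is modeled on Grothendieck's d\'evissage of coherent sheaves \cite[(3.1.2), (3.1.3)]{G}, and the idea of splitting off a free summand by an element and a linear form also occurs in Sanders' lemma.
What we add is the passage to the subcomplex $g^{-1}(A)$.
It turns a splitting over the field $k$ into an actual splitting over $A$, which makes tensor powers and nilpotence unnecessary.
We are not aware of an earlier proof of ($*$) along these lines.

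Here is the plan of the paper.
Section \ref{fund} fixes notation and records two standard lemmas.
Section \ref{sect:cpt} proves Theorem \ref{A}(1), and Section \ref{sect:main} proves ($*$) and the rest of Theorem \ref{A}.
Section \ref{sect:nil} is not needed for Theorem \ref{A}.
In it we recover the two results of \cite{MT} which our proof bypasses, namely the generation criterion in terms of annihilators and the generalized smash nilpotence theorem.

\section{Basic notions and d\'evissage}\label{fund}

This section collects the definitions and the elementary facts on which the proof rests.

\begin{conv}
The ring $R$ is commutative and noetherian, and $\kappa(\p)$ is the residue field at a prime ideal $\p$.
Subcategories are full and closed under isomorphisms.
Complexes are indexed cohomologically, and a module is regarded as a complex in degree zero.
We put $\sup X=\sup\{i\mid\h^i(X)\ne0\}$.
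\end{conv}

The objects of $\dm(R)$ are the complexes $X$ of finitely generated $R$-modules with $\sup X<\infty$.
Each such $X$ has a resolution by finitely generated projective modules which vanishes in degrees greater than $\sup X$.
This identifies $\dm(R)$ with the homotopy category $\km(\proj R)$ of right bounded complexes of finitely generated projective modules.
We call $X$ {\em bounded} if $\h^i(X)=0$ for $i\ll0$, and {\em perfect} if it is isomorphic to a bounded complex of finitely generated projective modules.
The bounded objects form the subcategory $\db(R)$.

A subcategory of $\dm(R)$ is {\em thick} if it is triangulated and closed under direct summands; for instance, the perfect complexes form a thick subcategory.
A {\em thick $\otimes$-ideal} is a thick subcategory stable under $-\ltensor_RM$ for every $M\in\dm(R)$.
The smallest one containing a collection $\C$ of objects is denoted by $\tthick\C$.

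\begin{dfn}
For $X\in\dm(R)$ and a collection $\C$ of objects, put
$$
\textstyle\supp X=\{\p\in\spec R\mid X_\p\not\cong0\}=\bigcup_i\supp\h^i(X),\qquad\supp\C=\bigcup_{X\in\C}\supp X.
$$
A subset $W$ of $\spec R$ is {\em specialization-closed} if $\V(\p)\subseteq W$ for all $\p\in W$.
\end{dfn}

For a sequence $\xx=x_1,\dots,x_r$ in $R$, the Koszul complex $\k(\xx)$ is the tensor product of the complexes $\k(x_i)=(R\xrightarrow{x_i}R)$ in degrees $-1,0$.
It is perfect, and $\supp\k(\xx)=\V(\xx)$.
Indeed, $\h^0(\k(\xx))=R/(\xx)$, while $\k(x_i)_\p$ is contractible if $x_i\notin\p$.

\begin{lem}\label{supp}
\begin{enumerate}[\rm(1)]
\item
For any collection $\C$ of objects, $\supp\C$ is specialization-closed and equals $\supp(\tthick\C)$.
\item
If $X\in\dm(R)$ and $\p\in\supp X$, then $X\ltensor_R\kappa(\p)$ has nonzero cohomology.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The support of a module is specialization-closed.
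For each $\p$, the objects $X$ with $X_\p\cong0$ form a thick $\otimes$-ideal, which gives the equality.

(2) Put $n=\sup X_\p$.
By right exactness of the tensor product, $\h^n(X\ltensor_R\kappa(\p))\cong\h^n(X_\p)\otimes_{R_\p}\kappa(\p)$.
This is nonzero by Nakayama's lemma.
\end{proof}

\begin{lem}\label{dev}
Let $X\in\db(R)$.
A thick subcategory of $\dm(R)$ which contains $R/\p$ for all $\p\in\supp X$ contains $X$.
\end{lem}

\begin{proof}
The truncation triangles express $X$ as a finite iterated extension of shifts of the modules $\h^i(X)$.
Each of these has a finite filtration with factors $R/\p$, where $\p\in\supp\h^i(X)$.
\end{proof}

\section{Determination of the compact and cocompact objects}\label{sect:cpt}

In this section we prove Theorem \ref{A}(1), which translates the theorem into a statement on perfect and bounded complexes.
The cocompact case is due to Oppermann and \v{S}\v{t}ov\'\i\v{c}ek \cite[Theorem 18]{OS}.
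We include the usual truncation argument for both cases, so that nothing has to be quoted.

\begin{dfn}
An object $M\in\dm(R)$ is {\em compact} if $\bigoplus_\lambda\Hom(M,N_\lambda)\to\Hom(M,\bigoplus_\lambda N_\lambda)$ is bijective whenever the coproduct exists in $\dm(R)$.
It is {\em cocompact} if $\bigoplus_\lambda\Hom(N_\lambda,M)\to\Hom(\prod_\lambda N_\lambda,M)$ is bijective whenever the product exists in $\dm(R)$.
A thick $\otimes$-ideal is {\em (co)compactly generated} if it equals $\tthick\C$ for a collection $\C$ of (co)compact objects.
\end{dfn}

Let us call a family $\{N_\lambda\}$ in $\dm(R)$ {\em locally finite} if for each integer $n$ only finitely many $\lambda$ satisfy $\sup N_\lambda\ge n$.

\begin{lem}\label{lf}
A family which has a product or a coproduct in $\dm(R)$ is locally finite.
Conversely, a locally finite family has a direct sum in $\dm(R)$ which is both its product and its coproduct.
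\end{lem}

\begin{proof}
Let $N$ be a product or a coproduct of $\{N_\lambda\}$.
There are morphisms $\iota_\lambda\colon N_\lambda\to N$ and $\pi_\lambda\colon N\to N_\lambda$ with $\pi_\lambda\iota_\lambda=1$ and $\pi_\mu\iota_\lambda=0$ for $\mu\ne\lambda$.
Hence $\bigoplus_\lambda\bigoplus_{i\ge n}\h^i(N_\lambda)$ embeds in the noetherian module $\bigoplus_{i\ge n}\h^i(N)$, and the family is locally finite.

For the converse, represent each $N_\lambda$ by a complex in $\km(\proj R)$ vanishing in degrees greater than $\sup N_\lambda$.
The degreewise direct sum of these complexes is right bounded and is a finite sum in each degree.
So it belongs to $\km(\proj R)$, and it is both the product and the coproduct there.
\end{proof}

\begin{prop}\label{cpt}
An object $M\in\dm(R)$ is compact if and only if it is perfect, and cocompact if and only if it is bounded.
\end{prop}

\begin{proof}
If $M$ is perfect (resp.\ bounded), there is an integer $n$ such that $\Hom(M,N)=0$ (resp.\ $\Hom(N,M)=0$) whenever $\sup N<n$.
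In a locally finite family, all but finitely many members satisfy $\sup N_\lambda<n$, and so does the direct sum of those members.
Thus both sides of the map in the definition reduce to the same finite direct sum, and $M$ is compact (resp.\ cocompact) by Lemma \ref{lf}.

Let $M\in\km(\proj R)$ be compact.
The brutal truncations $M^{\le-n}$, $n\ge0$, form a locally finite family.
By Lemma \ref{lf}, the projections $M\to M^{\le-n}$ are the components of one morphism into their coproduct.
Hence they vanish for $n\gg0$.
For such $n$, the triangle $M^{>-n}\to M\xrightarrow{0}M^{\le-n}\rightsquigarrow$ shows that $M$ is a direct summand of the perfect complex $M^{>-n}$.

Let $M$ be cocompact.
The canonical truncations $\tau_{\le-n}M$, $n\ge0$, form a locally finite family.
By Lemma \ref{lf}, the inclusions $\tau_{\le-n}M\to M$ are the components of one morphism out of their product.
Hence they vanish for $n\gg0$.
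As they induce isomorphisms on $\h^i$ for $i\le-n$, the complex $M$ is bounded.
\end{proof}

\section{Classification of cocompactly generated thick tensor ideals}\label{sect:main}

In this section we prove the statement ($*$), and deduce the classification from it.

\begin{prop}\label{key}
Let $\X$ be a thick $\otimes$-ideal of $\dm(R)$.
Then $R/\p\in\X$ for every $\p\in\supp\X$.
\end{prop}

\begin{proof}
Suppose not, and let $\p$ be maximal among the primes in $\supp\X$ with $R/\p\notin\X$.
Put $A=R/\p$, and let $k=\kappa(\p)$ be its fraction field.
Every prime $\q\supsetneq\p$ lies in $\supp\X$, so $R/\q\in\X$ by maximality.
By Lemma \ref{dev}, all finitely generated torsion $A$-modules belong to $\X$.

Choose $Y\in\X$ with $\p\in\supp Y$, and represent it by a complex in $\km(\proj R)$.
Then $Z=Y\otimes_RA$ is a complex of finitely generated $A$-modules, and it belongs to $\X$.
By Lemma \ref{supp}(2) the complex $Z\otimes_Ak=Y\otimes_Rk$ has nonzero cohomology.
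After a shift, we may assume $\h^0(Z)\otimes_Ak\ne0$.
Thus some cocycle $z\in Z^0$ has nonzero image in the $k$-vector space $(Z^0/dZ^{-1})\otimes_Ak$.
A linear form on this space with value $1$ at $z$ gives an $A$-linear chain map
$$
g\colon Z\to k,\qquad g(z)=1.
$$
Let $U=g^{-1}(A)$ be the subcomplex of $Z$ with $U^0=\{u\in Z^0\mid g(u)\in A\}$ and $U^i=Z^i$ for $i\ne0$.
In the exact sequence of complexes
$$
0\to U\to Z\to Z/U\to0,
$$
the last term is a finitely generated $A$-module which $g$ embeds in $k/A$.
It is therefore torsion, and belongs to $\X$.
Hence $U\in\X$.
But the composite of the chain maps $A\xrightarrow{1\mapsto z}U\xrightarrow{g}A$ is the identity, so $A$ is a direct summand of $U$.
Thus $A\in\X$, a contradiction.
\end{proof}

We can now complete the proof of Theorem \ref{A}.

\begin{thm}\label{main}
The maps $\X\mapsto\supp\X$ and $W\mapsto\langle W\rangle$ are inverse bijections between the cocompactly generated thick $\otimes$-ideals of $\dm(R)$ and the specialization-closed subsets of $\spec R$.
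A thick $\otimes$-ideal is cocompactly generated if and only if it is compactly generated.
\end{thm}

\begin{proof}
By Proposition \ref{cpt} we may read ``bounded'' for ``cocompact'' and ``perfect'' for ``compact''.
For every collection $\C$ of bounded complexes we have
\begin{equation}\label{eq}
\tthick\C=\langle\supp\C\rangle,
\end{equation}
since $\subseteq$ holds by Lemma \ref{dev} and $\supseteq$ by Proposition \ref{key}.
Together with Lemma \ref{supp}(1), this gives $\X=\langle\supp\X\rangle$ for every cocompactly generated $\X$.
Conversely, if $W$ is specialization-closed, then $\langle W\rangle$ is generated by bounded complexes, and its support is $\bigcup_{\p\in W}\V(\p)=W$ by Lemma \ref{supp}(1).
This proves the first assertion.

For each $\p\in W$, take the Koszul complex on a system of generators of $\p$.
These perfect complexes form a collection with support $W$, so they generate $\langle W\rangle$ by \eqref{eq}.
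Thus cocompactly generated thick $\otimes$-ideals are compactly generated.
The converse holds because perfect complexes are bounded.
\end{proof}

\begin{rem}
The proof of Proposition \ref{key} uses the tensor action just once, to pass from $Y$ to $Y\ltensor_RR/\p$.
This use cannot be dropped.
If $R$ is a nonregular local ring, the perfect complexes form a thick subcategory with full support which does not contain the residue field.
\end{rem}

\section{Annihilators, and smash nilpotence}\label{sect:nil}

This section recovers Proposition 2.9 and Theorem 2.7 of \cite{MT}, which are of interest apart from Theorem \ref{A}.
The first follows from Proposition \ref{key} by the same Koszul argument as in \cite{MT}.
For $X\in\dm(R)$, let $\ann X$ be the ideal of those $a\in R$ for which $a\cdot1_X=0$ in $\dm(R)$.

\begin{cor}
Let $X\in\dm(R)$, and let $\C$ be a collection of objects of $\dm(R)$ with $\V(\ann X)\subseteq\supp\C$.
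Then $X\in\tthick\C$.
\end{cor}

\begin{proof}
Let $\xx=x_1,\dots,x_r$ generate $\ann X$.
Then $\k(\xx)\in\tthick\C$ by Proposition \ref{key} and Lemma \ref{dev}.
Since $x_i$ acts as zero on $X$, we have $X\ltensor_R\k(x_i)\cong X\oplus X[1]$ for each $i$.
So $X$ is a direct summand of $X\ltensor_R\k(\xx)$, which lies in $\tthick\C$.
\end{proof}

The second result follows from the same kind of induction on prime ideals.
The thick $\otimes$-ideal $\N$ below is standard (see \cite[Lemma 2.5]{MT} and \cite{B2}), and the factorization through $A/aA$ is the one used in the proof of \cite[Theorem 2.7]{MT}, which follows \cite{H,N}.

\begin{thm}
Let $f\colon X\to Y$ be a morphism in $\km(\proj R)$, where $Y$ is a bounded complex of finitely generated projective modules.
If $f\otimes_R\kappa(\p)$ is null-homotopic for all $\p\in\spec R$, then $f^{\otimes t}=0$ for some $t>0$.
\end{thm}

\begin{proof}
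Write $\otimes$ for $\ltensor_R$.
Let $\N$ consist of those $M\in\dm(R)$ with $f^{\otimes t}\otimes M=0$ for some $t>0$.
It is closed under shifts, direct summands and tensoring with any object.
Moreover,
\begin{equation}\label{fac}
\text{if $f^{\otimes s}\otimes M$ factors through an object $L\in\N$ for some $s>0$, then $M\in\N$.}
\end{equation}
Indeed, $f^{\otimes(t+s)}\otimes M$ then factors through the morphism $f^{\otimes t}\otimes L$, which is zero for some $t$.
Given an exact triangle $L\to M\to N\rightsquigarrow$ with $L\in\N$ and $f^{\otimes s}\otimes N=0$, the morphism $f^{\otimes s}\otimes M$ factors through $Y^{\otimes s}\otimes L\in\N$.
Hence $\N$ is a thick $\otimes$-ideal by \eqref{fac}.

Suppose that $R\notin\N$.
By Lemma \ref{dev} there is a prime $\p$ with $A=R/\p\notin\N$, and we take $\p$ maximal with this property.
By the same lemma, $A/aA\in\N$ for every nonzero $a\in A$.
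As $Y$ is bounded, a null-homotopy of $f\otimes_R\kappa(\p)$ has only finitely many nonzero components.
Clearing their denominators, we find a nonzero $a\in A$ with $a(f\otimes A)=0$.
The exact triangle
$$
Y\otimes(A/aA)[-1]\to Y\otimes A\xrightarrow{a}Y\otimes A\rightsquigarrow
$$
shows that $f\otimes A$ factors through $Y\otimes(A/aA)[-1]\in\N$.
Thus $A\in\N$ by \eqref{fac}, a contradiction.
Therefore $R\in\N$, as required.
\end{proof}

\end{document}
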